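# Counting unlabelled graphs and polyhedral maps on any surface in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed closed surface, orientable or not, the number of unlabelled graphs with $n$ vertices that embed in the surface can be computed exactly in time polynomial in $n$. The same holds for the polyhedral maps and the simplicial triangulations of the surface, counted up to all homeomorphisms. A graph may have many embeddings, and its automorphisms need not preserve them. We show that this ambiguity is confined to a canonical *skeleton* of bounded tree-width, outside which the graph can be counted as a free quadrangulation. The skeletons are counted by a tree-decomposition that respects an automorphism of arbitrary order.

## Introduction

Unrooted planar maps were counted by Liskovets [Li81] and Wormald [Wo81], using Burnside's formula. Fusy [Fu06] combined this approach with tree-decompositions to count 3-connected planar maps efficiently, up to orientation-preserving homeomorphisms. He ended with the problem of allowing reflections, which by Whitney's theorem is the problem of counting unlabelled 3-connected planar *graphs*. Pak [Pa18, Conjecture 1.3] conjectured that this can be done in polynomial time. Tutte [Tu80] treated reflections of triangulations of the sphere, and Wormald is reported to have found an algorithm for polyhedra, of which we know no published account. The passage from 3-connected to general planar graphs is known [Wa82, GLLW09], and Stufler [St26] recently found the asymptotic number of unlabelled planar graphs.

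Much less is known on other surfaces. Unconstrained unrooted maps have been counted [MN06, KO18]. Simplicial triangulations are counted by exhaustive generation [SL09]. For unlabelled graphs, the exact results we know concern subclasses that reduce to planar networks, such as toroidal graphs without a $K_{3,3}$-subdivision [GLL07].

The obstacle is that Whitney's theorem fails. A 3-connected graph can have many embeddings in a surface, and a symmetry of the graph need not be a symmetry of any of them. The asymptotic enumeration of labelled graphs of given genus [BG11, CFGMN11] avoids this by discarding the graphs of small face-width. An exact count cannot discard them.

In this article we remove the obstacle. We call a vertex *special* if it is close to a short non-contractible curve in some embedding of minimum genus. Around the other vertices the embedding is unique. We keep a neighbourhood of the special vertices, and replace each remaining region by a single node that records its topology. The result is the *skeleton*. The proof has three parts.

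1. Graphs of bounded tree-width with an automorphism can be counted in polynomial time, with weights rich enough to account for the removed regions (Section 2).
2. Unconstrained symmetric quadrangulations of a region can be counted in polynomial time, and a change of weights imposes 3-connectivity (Section 3).
3. A region can be refilled arbitrarily, provided that no short non-contractible cycle appears (Section 4). This last condition is imposed by inclusion–exclusion (Section 5).

**Main results.** Let $\Sigma$ be a closed surface.

**Theorem 1.** *The number of unlabelled simple graphs with $n$ vertices and $m$ edges that embed in $\Sigma$ can be computed in time polynomial in $n$. The same holds for connected, 2-connected and 3-connected graphs.*

**Theorem 2.** *The number of polyhedral maps on $\Sigma$ with $n$ vertices and $m$ edges, up to all homeomorphisms, can be computed in time polynomial in $n$. In particular this holds for the simplicial triangulations of $\Sigma$.*

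The degree of the polynomial depends on $\Sigma$. Pak's conjecture is the case of the sphere in Theorem 2.

Several ingredients are adapted from earlier work. Labelled graphs of bounded tree-width with monadic second-order properties are counted in [Z+26]. The first case of Lemma 5 uses an uncrossing idea from [LPPS17]. Lemma 7 is an equivariant form of Tutte's deletion of the root edge [Tu68]. Lemma 8 is the classical extraction of cores [MS68, Fu06, CFGMN11]. Lemma 11 is a local form of the uniqueness of embeddings of large face-width [Mo95, ST96].

## 1. Definitions

Throughout, $g=2-\chi(\Sigma)$ is the Euler genus of $\Sigma$, and
$$L=20g+40,\qquad \rho=10L.$$

### 1.1. Maps and quadrangulations

A *map* is a cellular embedding of a connected graph. Its *quadrangulation* has a black vertex for each vertex, a white vertex for each face, a *side* for each corner, and a *square* for each edge. The edge is the black diagonal of its square. Walks along sides are called *radial*. Polygons are always glued respecting the colours.

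A *flag* of a polygon is one of its sides together with one end of that side. An automorphism of a map is determined by the image of one flag.

A map is *polyhedral* if it has at least four vertices, it has no radial cycle of length 2, and every radial cycle of length 4 bounds a square. Equivalently, it is 3-connected and has face-width at least 3 (see [MT01]). The simplicial triangulations are the polyhedral maps with $m=3(n-\chi(\Sigma))$.

### 1.2. Symmetric objects and Burnside's formula

A *symmetric object* is a pair $(G,\sigma)$, where $\sigma$ is an automorphism of $G$. We write $\mathrm{Aut}(G,\sigma)$ for the group of automorphisms commuting with $\sigma$. For an orbit of length $\ell$, we call $\sigma^\ell$ its *return map*.

Weights are given to orbits and multiplied. The *total weight* of a family is
$$\sum_{(G,\sigma)}\frac{\mathrm{wt}(G,\sigma)}{|\mathrm{Aut}(G,\sigma)|},$$
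summed over isomorphism classes. Weights *at scale* $\lambda$ are computed after multiplying all orbit lengths by $\lambda$. We use Pólya's substitution rule: when structures are attached independently at certain places of an object, an orbit of $\ell$ places contributes the total weight, at scale $\ell$, of the structures at one place equipped with an extension of the return map.

For a class $\mathcal A$ of connected graphs or maps, give weight $a_\ell$ to an orbit of $\ell$ vertices. Give an orbit of $\ell$ edges weight $b_\ell$ if its return map fixes their ends, and weight $c_\ell$ if it exchanges them. The total weight is the *Walsh series* $Z_{\mathcal A}$. By Burnside's formula, the substitution $a_\ell=x^\ell$, $b_\ell=c_\ell=y^\ell$ counts the isomorphism classes.

Let $\mathbb K=\mathbb Q[y]/(y^{N+1})$. We call $\mathcal A$ *tractable* if $Z_{\mathcal A}$ can be evaluated with a number of arithmetic operations polynomial in $N$, for any $a_\ell,b_\ell,c_\ell\in\mathbb K$ such that $y^\ell$ divides $b_\ell$ and $c_\ell$. By interpolation we may then use a bounded number of further variables and take derivatives. We may also assume that the $a_\ell$ are invertible, by replacing $a_\ell$ with $a_\ell+s$ and interpolating in $s$.

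### 1.3. Definable properties

*Definable* means definable in monadic second-order logic, with quantification over sets of vertices and edges. We use three standard facts.

**(D1)** For a fixed quantifier rank and a fixed number of named vertices, coloured graphs have finitely many *logical types*. Replacing a part, attached at a bounded number of named vertices, by a part of the same logical type preserves the logical type of the whole. The logical type of a graph of bounded tree-width is computable in polynomial time [CE12].

**(D2)** A *transduction* chooses a bounded number of sets, takes a bounded number of copies of a structure, and defines a new structure in them by formulas. The structures having an image in a given definable class form a definable class [CE12].

**(D3)** A class of graphs with a fixed number of roots that is closed under rooted minors has finitely many excluded rooted minors [RS10]. It is therefore definable. Here contractions never identify two roots.

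Consider a surface glued from squares. Its orientability is definable, by 2-colouring the flags. Any fixed bound on the number of boundary components, or on the dimension of its first homology modulo 2, is definable. Hence each fixed topological type is definable, and so is the property that a cycle bounds a disc.

### 1.4. Reduced graphs

A non-empty connected set $C$ of vertices is *flat* if it has at most two neighbours, and the subgraph induced by $C$ and its neighbours is planar after joining these neighbours. A graph is *reduced* if it is simple, connected and non-planar, and has no flat set. Every 3-connected non-planar graph is reduced.

A *planar network* is a connected graph with two poles which is a single edge, or which becomes 2-connected and planar when the poles are joined.

**Lemma 3.** *Every connected non-planar graph $G$ is obtained in a unique way from a reduced graph $R$, by replacing each edge with a planar network and then attaching a rooted connected planar graph at each vertex. The graphs $G$ and $R$ embed in the same surfaces. Moreover, $G$ is 2-connected if and only if $R$ is 2-connected and all the attached graphs are single vertices.*

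*Proof.* Delete flat sets one after another, each time joining the two neighbours if there are two. This gives $R$ and the decomposition.

For uniqueness, we show that $V(R)$ is the set of vertices lying in no flat set of $G$. The components of $G-V(R)$ are flat. Conversely, choose a path between the poles of each network, giving a subdivision of $R$. Suppose that a flat set of $G$ contains $v\in V(R)$. The component of $v$ in its intersection with the subdivision is flat in the subdivision. The branch vertices of this component then form a flat set of $R$, a contradiction. The other assertions follow from the decomposition. ∎

## 2. Tree-decomposition of a symmetric graph

### 2.1. Weighted graphs

In this section, vertices and edges carry colours from a finite set. The vertices of certain colours are called *hubs*. The *link* of a hub is the subgraph induced by its neighbours.

Fix an integer $h$. A link is *thin* if deleting at most $h$ vertices leaves a disjoint union of paths with at most $h$ ends in total, such that along each path, ends excepted, the colours and the adjacencies to the deleted vertices have period 4. There are polynomially many thin links with at most $N$ vertices. An isomorphism between two of them is determined by the images of a bounded number of vertices.

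Each orbit of vertices has a weight in $\mathbb K$. This weight depends on the colour and the length of the orbit. For a hub, it also depends on the isomorphism class of the link equipped with the return map. The weights thus form a table of polynomial size.

**Proposition 4.** *Let $\mathcal K$ be a definable class of graphs of tree-width at most $w$, all of whose links are thin. The total weight of the symmetric graphs of $\mathcal K$ with at most $N$ vertices can be computed with polynomially many operations.*

The rest of this section proves the proposition.

### 2.2. Invariant separating sets

Put $k=w+1$, $d=5k^2+6k+2$ and $\mu=k\cdot d!$.

A *piece* is a symmetric graph $(\Gamma,\sigma)$ with an invariant set $B$ of at most $d$ named vertices, called its *boundary*. Isomorphisms preserve names, and only the orbits outside $B$ are weighted. We require the following.

- The tree-width of $\Gamma$ is at most $w$.
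- The hubs outside $B$ have thin links.
- The hubs in $B$ have thin links, except that the ends of paths lying in $B$ are not counted.

These conditions pass to the subgraph induced by a set outside $B$ and its neighbours, with the neighbours as boundary.

A piece is *connected* if $H=\Gamma-B$ is non-empty and connected, and every vertex of $B$ has a neighbour in $H$. Let $\ell$ then be the least length of an orbit in $H$. A non-empty invariant set $X\subseteq V(H)$ is *good* if $|X|\le\mu\ell$ and every component of $H-X$ has at most $d$ neighbours in $\Gamma$.

**Lemma 5.** *Every connected piece has a good set.*

*Proof.* We use two facts. First, if $Y$ has at least $p$ vertices, there is a set $A$ with at most $k$ neighbours such that $p\le|A\cap Y|\le2p$. Indeed, in a nice tree-decomposition, take the vertices forgotten below a lowest node at which $p$ vertices of $Y$ have been forgotten.

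Second, among the smallest sets meeting all paths between two given sets, there is a unique one closest to the first set. We call it the *first separator*. It is preserved by every automorphism that preserves both sets.

*Case 1: $|B|\ge3k+3$.* By the first fact, $B$ has a partition into sets $B_1,B_2$, each of size greater than $k$, whose first separator $S$ has size at most $k$. The set $S$ meets $H$, because the piece is connected. It is preserved by $\sigma^{d!}$. Let $X$ be the union of the translates of $S\cap V(H)$, so that $|X|\le\mu$.

Let $D\subseteq V(H)$, and let $C$ be a component of the subgraph induced by $D\setminus S$. We claim that $C$ has no more neighbours than $D$. By symmetry, assume that $C$ cannot be reached from $B_2$ in $\Gamma-S$. By Menger's theorem there are $|S|$ disjoint paths from $B_1$ to $B_2$, each containing one vertex of $S$.

A neighbour of $C$ that is not a neighbour of $D$ lies in $S\cap D$. Follow its path towards $B_2$ until the path leaves $D$. The vertex reached is a neighbour of $D$. It is not a neighbour of $C$, since it is joined to $B_2$ in $\Gamma-S$. This correspondence is injective, which proves the claim.

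Apply the claim to the translates of $S$ one at a time. It follows that every component of $H-X$ has at most $|B|$ neighbours.

*Case 2: $|B|\le3k+2$ and $\ell\le4k+2$.* A shortest orbit is good, since $7k+4\le d$.

*Case 3: $|B|\le3k+2$ and $\ell>4k+2$.* Let $Y$ be a shortest orbit in $H$. By the first fact, there is a set $Y_1\subset Y$ with $2k+1\le|Y_1|\le4k+2$ whose first separator $S$ from $Y\setminus Y_1$ in $H$ has size at most $k$. The set $S$ is non-empty and is preserved by $\sigma^\ell$. So the union $X$ of its translates has size at most $k\ell$.

Let $A$ be the union of the components of $H-S$ that meet $Y_1$. Then $k+1\le|A\cap Y|\le4k+2$.

Let $O$ be any orbit in $H$, and take a shortest path from $Y$ to $O$. It meets each orbit at most once. A uniformly random translate of this path therefore meets $S$ with probability at most $k/\ell$. The ends of the translate are uniform in $Y$ and in $O$, and it meets $S$ whenever exactly one end lies in $A$. Hence
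$$\frac1\ell\le\frac{|A\cap O|}{|O|}\le\frac{5k+2}{\ell}.$$

By the lower bound, every component of $H-X$ has a translate that meets $A$. That translate is contained in $A$, so its neighbours lie in $B\cup S\cup(A\cap X)$. By the upper bound, this set has size at most $3k+2+k+(5k+2)k=d$. ∎

### 2.3. Types of pieces

Good sets are not unique. We shall sum over all of them and divide by their number, so we must keep enough information to know this number.

Fix a quantifier rank large enough to express membership in $\mathcal K$, the bound on tree-width, connectedness, and the condition on neighbours in the definition of a good set. The *type* of a piece consists of:

1. its number of vertices and the action of $\sigma$ on $B$;
2. the isomorphism class of the disjoint union of the links of the hubs in $B$, with the action of $\sigma$ and the names of the vertices of $B$;
3. for each $0\le j\le\mu d$, each permutation $\pi$ of $\{1,\dots,j\}$ and each logical type $\theta$, the number of tuples $(v_1,\dots,v_j)$ of distinct vertices outside $B$ such that $\sigma v_i=v_{\pi(i)}$ for all $i$ and $(\Gamma,B,v_1,\dots,v_j)$ has logical type $\theta$.

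There are polynomially many types of pieces with at most $N$ vertices. The type of a given piece is computable in polynomial time.

Now take a symmetric graph on a set $B\cup X$. For each $i$, attach to it, along their boundaries, $m_i$ copies of a piece $P_i$. Extend $\sigma$ so that it permutes these copies cyclically, with the automorphism of $P_i$ as return map. Call the result $P$.

**Lemma 6.** *Fix the graph on $B\cup X$, the numbers $m_i$ and the attachments. Then the types of the $P_i$ determine whether $P$ is a piece, the type of $P$, and the weights of the orbits in $X$. If $P$ is connected and every copy has an attachment in $X$, they also determine the number of good sets of $P$, and whether $X$ is good.*

*Proof.* The links of the hubs in $B\cup X$ are obtained by gluing the data in item 2. An invariant tuple of $P$ is described by its entries in $X$ and by an invariant tuple in each $P_i$. By (D1), its logical type is determined by theirs. This proves the first assertion.

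For the second, the attachments of the copies of $P_i$ cover an orbit in $X$, so $m_id\ge\ell$. An invariant set of size at most $\mu\ell$ therefore has at most $\mu d$ vertices in each copy, outside the boundary of that copy. Thus item 3 records every such set. In particular it determines $\ell$. By (D1), it also determines how many of these sets are good. ∎

We store one representative of each type encountered. By Lemma 6, all the information we need can be found in polynomial time by gluing representatives. Note that a good set has at most $\mu$ orbits, so the good sets of a given piece can be listed.

### 2.4. Obtaining the equations

Let $z_\lambda(\tau)$ be the total weight at scale $\lambda$ of the connected pieces of type $\tau$. We need it only for pieces with at most $N/\lambda$ vertices outside the boundary.

A *bundle* is a piece in which every component outside the boundary is adjacent to every vertex of the boundary. Let $\bar z_\lambda(\tau)$ be the corresponding total weight for bundles. Fix a symmetric graph on the boundary. Gluing along it defines a commutative product on types, which we set to zero if the result is not a piece or is too large. The components of a bundle form a set of cycles under $\sigma$, so
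$$\sum_\tau\bar z_\lambda(\tau)\,[\tau]=\exp\Big(\sum_{j\ge1}\frac1j\sum_\tau z_{\lambda j}(\tau)\,[\tau^{(j)}]\Big).\tag{1}$$
Here $\tau^{(j)}$ is the type of $j$ cyclically permuted copies, and $\tau$ ranges over the types that act on the boundary as $\sigma^j$.

Next consider a connected piece with a marked good set $X$. Its *base* is the symmetric graph induced on $Y=B\cup X$, together with the family of neighbourhoods of the components of $\Gamma-Y$.

There are $O(|Y|)$ distinct neighbourhoods. To see this, contract components one at a time to new edges between non-adjacent vertices of $Y$, for as long as possible. The tree-width stays at most $w$. So at most $w|Y|$ components are used, and the neighbourhoods of the others are cliques, of which there are at most $2^w|Y|$.

We have $|Y|=O(\ell)$. Every neighbourhood, and every edge meeting $X$, has an orbit of length at least $\ell/d$. A base therefore has a bounded number of orbits of vertices, edges and neighbourhoods. So there are polynomially many bases, and they can be listed together with their automorphisms.

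The piece is recovered by attaching a non-empty bundle to each orbit of neighbourhoods. Writing $m_1,\dots,m_p$ for the lengths of these orbits, we obtain
$$z_\lambda(\tau)=\sum_{\text{base}}\ \sum_{\tau_1,\dots,\tau_p}\frac{\mathrm{wt}_\lambda(X)}{|\mathrm{Aut}(\text{base})|\cdot\#\{\text{good sets}\}}\prod_{i=1}^p\bar z_{\lambda m_i}(\tau_i).\tag{2}$$
The sum is over the choices that give a connected piece of type $\tau$ in which $X$ is good. By Lemma 6 it is well defined, and it has polynomially many terms.

Since $X$ is non-empty, (1) and (2) form a recurrence on the number of vertices outside the boundary. A symmetric graph is a bundle with empty boundary, and its type decides whether it belongs to $\mathcal K$. This proves Proposition 4. ∎

## 3. Symmetric quadrangulations

### 3.1. Fillings

A *frame* is a finite set of polygons, called *rings*, whose corners are alternately black and white. A *filling* is a closed connected surface $F$ obtained by gluing in pairs all the sides of the rings and of some squares. Two sides of rings may be glued to each other. Let $F^\circ$ be the complex left after removing the interiors of the rings.

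The *shape* of a filling records $\chi(F^\circ)$ and whether $F$ is orientable. If it is, the shape also records the unordered partition of the flags of the rings into two orientation classes. Two fillings of the same shape are homeomorphic relative to the rings, once each ring is shrunk slightly.

We weight a symmetric filling as follows. An orbit of length $\ell$ has weight $a_\ell$ for black vertices, $1$ for white vertices, $e_{\ell,\beta}$ for sides, and $t_{\ell,\alpha}$ for squares. Here $\beta$ and $\alpha$ are the actions of the return map on the flags of the side or square. There are two possibilities for $\beta$ and four for $\alpha$.

**Lemma 7.** *Given a symmetric frame of size $O(N)$ and a shape with $\chi(F^\circ)\ge-g-2$, the total weight of the symmetric fillings with at most $N$ squares can be computed, at any scale, with polynomially many operations.*

*Proof.* Let $k$ be the order of $\sigma$ on $F$. The action on flags is free. Put $c=g+4$. We treat, for each number of squares, all non-empty frames and all shapes such that
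$$F\text{ has Euler genus at most }c,\qquad \dim H_1(F^\circ;\mathbb Z/2)\le c+k.\tag{3}$$
This suffices. For an empty frame, mark a flag, turn the orbit of its square into rings while keeping its weight, and divide by the number of flags.

Under (3) there are at most $c+k+1$ rings. So there are at most $2c+4$ orbits of rings with a stabilizer of order at most 2. Any other ring is stabilized by a non-trivial rotation, and gives a cone point of the quotient. By the Riemann–Hurwitz formula there are at most $2c+4$ cone points. Thus the number of orbits of rings is bounded, and there are polynomially many frames and shapes to consider.

Choose a side of a ring and delete its orbit. If a square lies across this side, also delete the orbit of that square. There are polynomially many possibilities for this step. Each of them determines a new symmetric frame, and the weight of the deleted cells and of the vertices that become isolated.

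What remains is an arbitrary symmetric collection of fillings of the new frame, subject to the original surface being connected and of the required shape. These conditions depend only on the invariant partition of the new rings into components, and on the shapes of the components. There are polynomially many such choices, because the number of orbits of rings is bounded.

The components satisfy (3) again. Their genus is no larger. The step consists of collapses of squares from free sides, followed by deletions of edges, so it does not increase the total dimension of $H_1$. A component with $k/k'$ translates therefore has $\dim H_1\le(c+k)k'/k\le c+k'$.

This gives a recurrence on the number of sides, with polynomially many states and terms. ∎

### 3.2. Quilts and their cores

A *quilt* $M$ consists of a compact surface $Q$ and an *outer part*. The surface $Q$ is obtained from squares by gluing some of their sides in pairs. It may be empty or disconnected, but no component is a sphere or a disc with two boundary sides. The outer part has one of two forms.

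- *For graphs*, it is a graph, and each black vertex of $\partial Q$ is assigned to one of its vertices. The quilt represents the graph formed by the outer part and the black diagonals of $Q$.
- *For maps*, it consists of further squares and a pairing of all the free sides. Some vertices that are not interior to $Q$ may be marked as *punctures*. The quilt represents the map with the resulting quadrangulation.

We encode a quilt as a coloured incidence graph on its cells, flags and half-edges. The outer vertices and edges have the weights of Section 1.2. The cells of $Q$ have the weights of Section 3.1, except that the vertices of $\partial Q$ have weight 1.

The *depth* of a vertex of $Q$ is its distance to $\partial Q$ along sides, and is infinite in a closed component. A cycle is *bad* if it is non-contractible in $Q$ and either has length 2, or has length at most $L$ and all its vertices at depth at least $L$. A vertex is bad if it lies on a bad cycle. A quilt is *thick* if it has no bad cycle. It is *irreducible* if every disc in $Q$ bounded by a cycle of length at most 4 is a single square.

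An *inflation* of a quilt is obtained by two substitutions. Each square of $Q$ is replaced by a quadrangulated disc with four boundary sides and no inner side joining two corners. Each side of $Q$ is either kept or replaced by a quadrangulated disc with two boundary sides.

An inflation folds back onto the original graph of sides: send each new vertex to a corner of its disc having the same colour. This preserves the length and the homotopy class of closed walks. In particular, inflation does not change depths.

**Lemma 8.** *A thick quilt is, in a unique way, an inflation of a thick irreducible quilt, called its core. The core is given by a transduction.*

*Proof.* Suppose that two discs bounded by 2-cycles overlap or share a side, and are not nested. Then they have the same two corners, and their union is again such a disc. So we can collapse each maximal such disc to a side. By thickness, the result has no 2-cycle.

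Now let $\Delta,\Delta'$ be discs bounded by 4-cycles, with overlapping interiors and not nested. Then $\partial\Delta'$ contains a path inside $\Delta$ and a path outside $\Delta$, both with ends on $\partial\Delta$. Since there is no 2-cycle, both paths have length at least 2. So both have length exactly 2, and they join the same pair of opposite corners. Thus $\Delta\cup\Delta'$ is a disc bounded by a 4-cycle. The maximal such discs therefore have disjoint interiors, and we replace each of them by a square.

Conversely, start from an inflation of a thick irreducible quilt. The first step recovers the discs substituted for its sides. In the second step, each maximal disc is a union of discs substituted for squares, and by irreducibility it is just one of them. All the sets involved are definable. ∎

**Lemma 9.** *Weights $e_{\ell,\beta}$ and $t_{\ell,\alpha}$, with $y^\ell$ dividing $t_{\ell,\alpha}$, can be computed with polynomially many operations so that the following holds. The total weight of the inflations of a symmetric thick irreducible quilt is the Walsh weight of the symmetric graph or map that it represents.*

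*Proof.* Let $\Psi_{\ell,\beta}$ and $\Phi_{\ell,\alpha}$ be the total weights, at scale $\ell$, of the symmetric replacements for a side and for a square. Corners are not weighted, and in $\Phi$ the four boundary sides are not weighted either. We need
$$\Psi_{\ell,\beta}=1,\qquad\Phi_{\ell,\alpha}=\begin{cases}b_\ell&\text{if $\alpha$ fixes the black corners,}\\ c_\ell&\text{otherwise.}\end{cases}\tag{4}$$

Every term of $\Psi_{\ell,\beta}-e_{\ell,\beta}$ contains a square. Every term of $\Phi_{\ell,\alpha}-t_{\ell,\alpha}$ contains at least two squares, so it either has two factors $t$ or has a factor $t$ of index greater than $\ell$. Hence (4) is a triangular system. We solve it one degree in $y$ at a time, first for the $t_{\ell,\alpha}$ in decreasing order of $\ell$, and then for the $e_{\ell,\beta}$.

Up to the weight of the corners, $\Psi$ is the weight of the planar fillings of a digon. A planar filling of a quadrangle either consists of two fillings of digons sharing a vertex, or is a replacement for a square with a replacement for a side on each of its four sides. So Lemma 7 evaluates $\Psi$ and $\Phi$ at each stage. ∎

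### 3.3. Skeletons

Let $W$ be a set of vertices of $Q$. The *ball* consists of the squares having a corner at distance less than $\rho$ from $\partial Q\cup W$. They are glued only along the sides having an end at distance less than $\rho$ from this set. The sides left free by this process form rings disjoint from $\partial Q$. The remaining squares and gluings form fillings of these rings.

The *skeleton* $\mathrm{Sk}(M,W)$ consists of the outer part, the ball with $W$ marked, and one hub for each filling. This hub is adjacent to the flags of the rings of its filling. Its colour records $\chi(F^\circ)$ and orientability. If the filling is orientable and has rings, two further neighbours of the hub are joined to the two orientation classes. We write $\mathrm{Sk}(M)$ when $W$ is empty. We shall only need shapes with $\chi(F^\circ)\ge-g-2$, for which the links are thin.

A path entering a filling passes through a ring. So replacing the fillings by arbitrary fillings of the same shapes preserves the skeleton. It also preserves $Q$ up to a homeomorphism fixing the cells at distance less than $\rho-2$ from $\partial Q\cup W$.

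Give each orbit of these hubs the total weight of its symmetric fillings. The vertices and sides of the rings are weighted in the fillings only. Squares, sides and outer edges are also declared to be hubs, so that their weights may depend on return maps. The total weight of all the symmetric pairs $(M,W)$ over a given symmetric skeleton is then a weight of the form allowed in Section 2.1.

**Lemma 10.** *There is a transduction that fills the hubs of a skeleton with the prescribed shapes, with the following property. If $M$ is thick, every such standard filling of $\mathrm{Sk}(M)$ is thick.*

*Proof.* Attach to each ring a collar of $L$ layers of squares. If the shape is a disc, close the collar with a fan of squares.

Otherwise, at the inner end of each collar of perimeter greater than $L+2$, add a chord that leaves a ring of length $L+2$. Fill the polygon cut off by the chord with a fan. Close what remains with a filling chosen once and for all, for each of the finitely many possibilities.

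When all the rings have length $L+2$, or there are none, we choose this last filling without non-contractible cycles of length at most $L$. Such a filling exists: subdivide any filling finely, and adjust its rings by collars, chords and fans. The whole construction is a transduction.

Suppose that $M$ is thick. A bad cycle of the standard filling that meets the ball stays in the ball and the collars. Projecting the collars onto the rings gives a closed walk that contains a bad cycle of $M$, which is impossible.

A bad cycle that avoids the ball lies in a filling that is not a disc. The rings of this filling are non-contractible, because every component of the ball meets $\partial Q$. By thickness they are longer than $L$. The collars and fans then retract onto the chosen filling without increasing lengths, which is again a contradiction. ∎

## 4. The canonical quilt of a graph or a map

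We consider classes $\mathcal A$ of two kinds.

**(G)** The reduced graphs that embed in exactly a prescribed non-empty set of surfaces, among those of Euler genus at most $g$. We may also require 2-connectivity or 3-connectivity. An *admissible embedding* is one of minimum Euler genus.

**(M)** The polyhedral maps on $\Sigma$ with a prescribed number, at most four, of vertices or faces marked as punctures. If $\Sigma$ is the sphere, there is at least one puncture. The only admissible embedding is the given one.

A closed curve is *essential* if it passes through a puncture or is non-contractible in the punctured surface.

### 4.1. Local uniqueness of embeddings

This subsection is needed only in case (G). A *nest of size $s$* in a graph is a plane subgraph $H$ with disjoint nested cycles $C_1,\dots,C_s$, satisfying three conditions:

- $C_s$ is the outer boundary of $H$;
- edges outside $H$ meet $H$ only on $C_s$;
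- adding a vertex adjacent to all of $C_s$ gives a simple 3-connected graph $H^+$.

Suppose that all closed radial walks of length at most $4s+4$ through a vertex $v$ are contractible. Then the first $s+1$ layers of faces around $v$ lie in a disc. Their outer boundaries are disjoint nested cycles, the $i$-th at radial distance $2i$ from $v$ (see [MT01, Section 5.5]).

If the graph is reduced, the first $s$ layers give a nest. Indeed, a separator of size at most 2 in $H^+$ would cut off a flat set. The same holds when the walks are interior to, and contractible in, the surface of an irreducible quilt. In that case a separator, a loop or a multiple edge would give a disc forbidden by irreducibility.

We use two facts about induced non-separating cycles. The faces of a 3-connected plane graph are such cycles [Tu63]. Such a cycle bounds a face in every embedding in the sphere.

**Lemma 11.** *Let a connected graph have a nest $H$ of size $s\ge j+5(g+1)$. Let $\Pi$ be an embedding of Euler genus at most $g$, whose genus is minimum among all embeddings or among orientable embeddings. Then every face of $H$ inside $C_j$ is a face of $\Pi$.*

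*Proof.* For $0\le i\le g$, consider the part of $H$ between $C_{j+5i+1}$ and $C_{j+5i+5}$, these cycles included. These are $g+1$ disjoint connected subgraphs, and the Euler genera of their induced embeddings sum to at most $g$. So one of them, say $A$, has a planar induced embedding. Let $C$ be its middle cycle.

Let $f$ be a face of $H$ meeting $C$. It avoids the two boundary cycles of $A$. Since $H^+-V(f)$ is connected, every vertex of $A-V(f)$ is joined in that graph to one of the boundary cycles, and the two cycles are joined to each other. So $f$ is induced and non-separating in $A$, and it is a face of the induced embedding. All the edges at its vertices belong to $A$, so it is a face of $\Pi$.

Thus $\Pi$ agrees with $H$ along $C$. The cycle $C$ therefore separates the surface into a part carrying the inside of $C$ and a part carrying the rest. Replace the first part by the disc given by $H$. This preserves orientability, and lowers the genus unless that part was already a disc. So it is a disc.

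The faces inside $C_j$ avoid $C$, and are induced and non-separating in the graph carried by this disc. They are therefore faces of $\Pi$. ∎

### 4.2. Special vertices

A vertex of $R\in\mathcal A$ is *special* if, in some admissible embedding, it lies on an essential closed radial walk of length at most $L$.

Take an admissible embedding. Let $Q_R$ consist of the squares of the edges having a non-special end, glued along the sides at non-special vertices. The special vertices and the remaining edges form the outer part, which in case (M) also retains the rest of the embedding. This is the *canonical quilt* $M_R$.

In case (G), a non-special vertex is the centre of a nest of size $L/4-1=5g+9$. By Lemma 11, the faces at this vertex are the same in every admissible embedding. So in both cases $M_R$ depends only on $R$, and has the same automorphisms as $R$.

**Lemma 12.** *Canonical quilts have the following properties.*

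1. *They are irreducible, and all their inflations are thick.*
2. *In every admissible embedding, each special vertex lies on an essential closed radial walk of length at most $3L$.*
3. *They form a definable class.*

*Proof.* (1) A disc in $Q_R$ bounded by at most four sides, other than a square, has an interior vertex. In case (G), an interior black vertex gives a flat set. If all the interior vertices are white, there is a loop or a multiple edge. In case (M), such a disc contradicts polyhedrality; on the sphere we also use the fact that at least three vertices are special. So $M_R$ is irreducible, and its surface has no component excluded in Section 3.2.

Next we show that a cycle $\gamma$ of $Q_R$ that is inessential in every admissible embedding bounds a disc in $Q_R$. Shrink $Q_R$ slightly, and push $\gamma$ into its interior, in general position with respect to $R$. In any admissible embedding, every component of the complement of $Q_R$ contains a special vertex. Moreover, essential radial walks of length at most $L$ avoid $Q_R$, since all their black vertices are special.

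In one embedding, let $\Delta$ be a disc without punctures bounded by $\gamma$. If $\Delta\not\subset Q_R$, then $\Delta$ contains a special vertex $u$. Take an embedding in which $u$ lies on an essential walk of length at most $L$. There $\gamma$ bounds a disc $\Delta'$ without punctures. This disc cannot contain $u$, because the walk avoids $\gamma$.

In case (M) we may take $\Delta'=\Delta$, a contradiction. In case (G), the curve $\gamma$ divides the connected graph $R$ into the same two parts in both embeddings. So $\Delta$ and $\Delta'$ carry complementary parts. Gluing them embeds $R$ in the sphere, again a contradiction.

This applies to every cycle of length at most $L$ through an interior black vertex. It also applies to every 2-cycle, since each vertex of $Q_R$ is within distance 2 of a non-special vertex. A bad cycle of an inflation cannot lie within one substituted disc. It would therefore fold back to a closed walk containing a non-contractible cycle of one of these two kinds. Hence all inflations are thick.

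(2) Only case (G) needs proof. If $v$ lies on no such walk in some admissible embedding, it is the centre of a nest of size $3L/4-1$. By Lemma 11, the faces inside $C_{L/2}$ occur in every admissible embedding. Every closed radial walk of length at most $L$ through $v$ stays in the disc that they form. So $v$ is not special.

(3) In case (M) this follows from Section 1.3. In case (G), the class $\mathcal A$ is definable by (D3).

A shortest non-contractible closed walk through $v$ consists of a path from $v$, a cycle, and the same path reversed. So $v$ is special exactly when we can add to $R$ such a path and cycle, alternating between vertices of $R$ and new vertices, with two properties. The walk has length at most $L$, and the enlarged graph embeds in a surface of the Euler genus of $R$ with the cycle non-contractible. There are finitely many patterns. For each of them, this is a minor-closed condition on $R$ rooted at the vertices used. So being special is definable.

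Similarly, at most three given edges lie on a common face of an admissible embedding exactly when subdividing them, and joining the subdivision vertices to a new vertex, preserves the Euler genus.

A quilt representing a member of $\mathcal A$ is canonical if and only if the following definable conditions hold.

- Its interior black vertices are the non-special vertices.
- Every square has an interior black corner.
- A side is glued exactly when its black end is interior.
- Any two or three consecutive squares around a white vertex have their diagonals on a common face of an admissible embedding.

The last condition forces the correct gluings, because the faces at a non-special vertex are those of its nest. ∎

### 4.3. Exchanging the fillings

The next lemma says that, given the skeleton, thickness is the only constraint on the fillings.

**Lemma 13.** *Let $M$ be an inflation of a canonical quilt $M_R$. If $M'$ is thick and $\mathrm{Sk}(M')=\mathrm{Sk}(M)$, then $M'$ is an inflation of the canonical quilt of some $R'\in\mathcal A$.*

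*Proof.* Let $M'_0$ be the core of $M'$, let $Q'$ be its surface, and let $R'$ be the graph or map that it represents.

A disc contains no vertex of smaller depth than all the vertices of its boundary. So the maximal discs of Lemma 8 correspond in $M$ and $M'$ up to depth $9L$. It follows that $M_R$ and $M'_0$ agree up to depth $8L$, and that their surfaces are homeomorphic relative to this common part.

Call a vertex *deep* if its depth is at least $2L$. By thickness, closed walks of length at most $L$ through a deep vertex are contractible in $Q_R$, respectively in $Q'$. Radial walks of this length through any other vertex stay in the common part.

*Case (M).* Here $R'$ is a map on $\Sigma$. Its radial cycles of length at most 4 either occur in $R$, or are contractible in the irreducible surface $Q'$. So $R'$ is polyhedral. By the preceding paragraph it has the same special vertices as $R$. Hence $M'_0=M_{R'}$.

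*Case (G).* The black diagonals of each component of $Q'$ form a connected graph, so $R'$ is connected. Every deep black vertex, in $R$ or $R'$, is the centre of a nest of size $5g+9$. In particular $R'$ is simple.

Consider an embedding of either graph, of Euler genus at most $g$, whose genus is minimum among all embeddings or among orientable ones. By Lemma 11 it contains all the faces of the quilt at deep vertices. We can therefore exchange the deep parts of $Q_R$ and $Q'$. This gives an embedding of the other graph in the same surface.

Starting with $R$, we see that $R'$ has Euler genus at most $g$. Exchanging in both directions then shows that the two graphs have the same Euler genus, and that their admissible embeddings correspond. They also embed in the same orientable surfaces of Euler genus at most $g$. A graph embeds in a non-orientable surface exactly when its Euler genus is smaller than that of the surface, or it has an embedding of minimum Euler genus there. So $R$ and $R'$ embed in the same surfaces of Euler genus at most $g$.

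In corresponding admissible embeddings, the essential radial walks of length at most $L$ are the same. So the special vertices are the same, and $M'_0$ is obtained from $R'$ by the construction of Section 4.2.

It remains to check that $R'$ is reduced and has the required connectivity. Let $C$ be a connected set of vertices of $R'$ with at most two neighbours. Suppose that a neighbour $v$ is not special. The neighbours of $v$ lie on a cycle avoiding $v$, namely the first cycle of a nest in $R'$ or in $R$. This cycle stays connected when the other neighbour of $C$ is deleted, so what remains of it lies in $C$. We can thus add $v$ to $C$ without creating a new neighbour. So we may assume that all the neighbours of $C$ are special.

In each component of $Q_R$ or $Q'$, the non-special vertices induce a connected graph. So $C$ corresponds to a connected set in $R$ with the same neighbours, and these neighbours separate $R$ if they separate $R'$. If $C$ is flat, apply the same exchange to the planar embedding that witnesses this. The corresponding set in $R$ is then flat, which is impossible. Thus $R'\in\mathcal A$. ∎

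### 4.4. The class of skeletons

Call a quilt $M$ *plausible* if $\mathrm{Sk}(M)$ is the skeleton of an inflation of a canonical quilt. By Lemmas 12 and 13, the inflations of canonical quilts are exactly the thick plausible quilts.

Let $\mathcal K$ be the class of all $\mathrm{Sk}(M,W)$, where $M$ is plausible and $W$ is any set of bad vertices of $M$.

**Lemma 14.** *All the shapes occurring in $\mathcal K$ have $\chi(F^\circ)\ge-g-2$. The class $\mathcal K$ has bounded tree-width and is definable.*

*Proof.* Let $M$ have the same skeleton as an inflation of $M_R$, and fix an admissible embedding of $R$. Inflating and changing the fillings within this embedding gives a drawing of $M$. The surface has Euler genus at most $g$ and at most four punctures. By Lemma 12, each outer vertex lies on an essential closed radial walk of length at most $3L$.

A bad cycle is either essential, or bounds a disc containing an outer vertex. In the second case, the essential walk through that vertex meets the cycle. So each vertex of $W$ lies on an essential closed walk of length at most $4L$. All these walks avoid the fillings of $\mathrm{Sk}(M,W)$.

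Each component of the complement of a filling thus contains an essential walk. After removing the punctures, such a component has Euler characteristic at most 0. Hence $\chi(F^\circ)\ge2-g-4$.

For the tree-width, first omit the two orientation nodes of each filling. Restoring them at most triples the size of the bags. Inside each filling, draw a cycle parallel to each ring and joined to its flags, and connect these cycles by edges. Contracting them gives the hub. So the skeleton is a minor of an embedded graph in which every vertex lies on an essential closed curve that meets the graph a bounded number of times.

On the other hand, an embedded graph of sufficiently large tree-width has a vertex surrounded by any prescribed number of disjoint nested cycles, inside a disc without punctures. This follows from the grid theorem [RS86], and from the fact that a large grid embedded in a fixed surface has a large subgrid lying in a disc [Th97]. An essential curve through that vertex meets all these cycles. So the tree-width is bounded.

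Finally, by Lemmas 10 and 13, a quilt $M$ is plausible exactly when a standard filling of $\mathrm{Sk}(M)$ is thick and has a canonical core. Passing to the skeleton is a transduction, since the shapes range over a finite list. So plausibility is definable, by Lemmas 8 and 12 and (D2).

Plausibility, and the condition that the vertices of $W$ are bad, are unaffected when the fillings of $\mathrm{Sk}(M,W)$ are replaced by others of the same shapes. We can therefore test membership in $\mathcal K$ on a standard filling, and apply (D2) once more. ∎

## 5. Using skeletons to enumerate maps and graphs

### 5.1. Obtaining the equation

**Proposition 15.** *Every class of kind (G) or (M) is tractable. The punctures may be given their own vertex weights.*

*Proof.* Use the weights of Lemma 9. By Lemmas 8, 12 and 13, the series $Z_{\mathcal A}$ is the total weight of the symmetric quilts that are plausible and thick.

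For a symmetric quilt $(M,\sigma)$, let $W$ range over the invariant sets of bad vertices, and let $o(W)$ be the number of orbits in $W$. The sum of $(-1)^{o(W)}$ is 1 if $M$ is thick, and 0 otherwise. Hence
$$Z_{\mathcal A}=\sum_{\substack{(M,W,\sigma)\\ M\text{ plausible}}}\frac{(-1)^{o(W)}\,\mathrm{wt}(M,\sigma)}{|\mathrm{Aut}(M,W,\sigma)|}=\sum_{\substack{(S,\sigma)\\ S\in\mathcal K}}\frac{\mathrm{wt}(S,\sigma)}{|\mathrm{Aut}(S,\sigma)|}.\tag{5}$$
In the last sum, each orbit in $W$ has an extra factor $-1$, and the hubs have the weights of Section 3.3.

In (5) the fillings are constrained only by their shapes, so Lemma 7 computes the weights of the hubs. Modulo $y^{N+1}$, only skeletons with $O(N)$ vertices contribute. By Lemma 14 and Proposition 4, the last sum is computable with polynomially many operations. ∎

### 5.2. Polyhedral maps

If $\Sigma$ is not the sphere, Proposition 15 with no punctures shows that its polyhedral maps are tractable.

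On the sphere we must remove the punctures. An automorphism $\sigma$ is conjugate to an isometry, and we distinguish two cases.

Suppose that every orbit of vertices has length at most 4. We select this case by setting $a_\ell=0$ for $\ell\ge5$. Puncture one orbit of vertices and multiply by its length. This is done by using $j$ punctured vertices, for $j=1,\dots,4$, whose weights vanish on orbits of length other than $j$. Each symmetric map is then counted as many times as it has vertices. We record this number with a further variable and divide by it.

Otherwise $\sigma$ has order at least 5, and $\sigma^2$ is a rotation of order at least 3. Its two poles are vertices or faces, and they form the only invariant pair of vertices or faces. So this case contributes the series with two punctures, minus its value at $a_\ell=0$ for $\ell\ge5$.

Thus the polyhedral maps are tractable on every surface. By Whitney's theorem, so are the 3-connected planar graphs.

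### 5.3. Graphs

We first recall the classical equations for planar graphs. Let $x$ mark vertices and $y$ mark edges, and write $f_k=f(x^k,y^k)$. Let $P$ count unlabelled rooted connected planar graphs. Let $D$ count planar networks with such a graph attached at each inner vertex, and let $E$ count those having an automorphism that exchanges the poles.

Let $T$ be the Walsh series of the 3-connected planar graphs. We evaluate it and its derivatives at $(a_k,b_k,c_k)=(P_k,D_k,E_k)$. By [Wa82, GLLW09] (see also [St26, Sections 2 and 3]),
$$U=\frac{PD^2}{1+PD}+\frac2{P^2}\frac{\partial T}{\partial b_1},\qquad V=\frac{(P+P_2E)D_2}{1+P_2D_2}+\frac2{P_2}\frac{\partial T}{\partial c_1},$$
$$1+D=(1+y)\exp\sum_{k\ge1}\frac{U_k}k,\qquad1+E=(1+y)\exp\Big(\sum_{k\text{ odd}}\frac{V_k}k+\sum_{k\text{ even}}\frac{U_k}k\Big).$$

Let $Y$ be the Walsh series of the planar blocks at $a_k=P_k$ and $b_k=c_k=y^k$. By [GLLW09, Corollary 10], $Y$ is the sum of $T$ and explicit terms for polygons and bonds. These terms are built from the series above by rational operations, logarithms, the substitutions $f\mapsto f_k$, and sums over $k$.

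The derivative $Y'$ with respect to $a_1$ is obtained by perturbing $P$ in these equations, while keeping the series of index $k\ge2$ fixed. The block decomposition [BLL98, Section 4.2] gives
$$P=x\exp\sum_{k\ge1}\frac{(Y')_k}k,$$
and the series of the connected planar graphs is $P+Y-PY'$.

Iterating these equations determines one more degree in $y$ at each step. By Section 5.2, all these series are therefore computable with polynomially many operations. Replacing $P$ by $x$ gives the series of planar blocks and of planar networks with nothing attached.

Now let $\mathcal A$ be a class of kind (G). By Lemma 3, the connected graphs whose reduced graph lies in $\mathcal A$ are counted by
$$Z_{\mathcal A}(a_k=P_k,\ b_k=D_k,\ c_k=E_k).$$
This is computable by Proposition 15. For 2-connected graphs, take $\mathcal A$ 2-connected and replace $P$ by $x$. For 3-connected graphs, take $\mathcal A$ 3-connected and put $a_k=x^k$, $b_k=c_k=y^k$. In each case we sum over the finitely many classes whose members embed in $\Sigma$, and add the planar graphs.

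Finally, a graph embeds in $\Sigma$ exactly when $\Sigma$ is a connected sum of surfaces in which its components embed (see [MT01]). In particular it has at most $g$ non-planar components. We sum over the possible classes of these components, and apply Pólya's formula for multisets to each class and to the planar components.

### 5.4. Complexity result

A simple graph with $n$ vertices on $\Sigma$ has at most $3n+3g$ edges, so we take $N=O(n)$. Sections 5.2 and 5.3 compute the required numbers with polynomially many arithmetic operations. All the other steps take polynomial time.

The divisions are by integers whose prime factors are polynomially bounded, or by quantities that we make invertible by choosing the interpolation points. So the computation is valid modulo every prime larger than a fixed power of $n$. The answers have polynomially many digits. We recover them from polynomially many primes by the Chinese remainder theorem. This proves Theorems 1 and 2. ∎

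## 6. Conclusion

On a fixed surface, neither multiple embeddings nor automorphisms of large order prevent exact counting in polynomial time. The method gives the whole Walsh series of the 3-connected graphs and of the polyhedral maps, including the orientation-reversing symmetries and the graph automorphisms that preserve no embedding.

Unlike the results of [Fu06], ours give neither closed forms nor a practical algorithm. The exponents arising from Section 2 are very large.

It is natural to ask whether the unlabelled graphs in every proper minor-closed class can be counted in polynomial time. Proposition 4 does not involve surfaces, so it remains available. One would need analogues of Lemmas 12 and 13 in the presence of apices and vortices, and we leave this open.
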